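\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fb}{\partial_F G}

\begin{document}

\title[An elementary proof for C*-simplicity]{An elementary proof of the intrinsic characterization of C*-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy proved that the reduced C*-algebra of a discrete group is simple exactly when no amenable subgroup is residually normal. We give a short proof from first principles, which uses no boundaries, injective envelopes, crossed products or completely positive maps. Both implications come from the stabilizer of a single state on $\B(\ell^2(G))$. We also recover the characterizations of C*-simplicity by uniformly recurrent subgroups and by Powers' averaging property.
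\end{abstract}

\subjclass[2020]{Primary 46L35; Secondary 22D25, 43A07, 46A55}
\keywords{C*-simplicity, confined subgroup, extreme point}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A discrete group $G$ is called {\em C*-simple} when the only closed two-sided ideals of its reduced C*-algebra $\ca_\lambda(G)$ are zero and the whole algebra. Powers \cite{P} found the first non-trivial examples. A non-trivial amenable normal subgroup rules out C*-simplicity, and Le Boudec \cite{L} showed that there are other obstructions.

The exact obstruction was identified by Kennedy \cite[Theorem 1.1]{K}. Call a subgroup $H<G$ {\em residually normal}, or {\em confined}, if some finite set $F\subset G\setminus\{e\}$ meets every conjugate of $H$. The purpose of this paper is to give an elementary proof of his theorem. Countability is not assumed.

\begin{thm}[Kennedy] \label{thm:main}
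Let $G$ be a discrete group. Then $\ca_\lambda(G)$ is simple precisely when no amenable subgroup of $G$ is residually normal.
\end{thm}

To our knowledge, all earlier proofs pass through the theorem of Kalantar and Kennedy \cite{KK} that C*-simplicity is equivalent to freeness of the action on the Furstenberg boundary $\fb$ (see \cite{R} for a survey). The shortest route we know starts with the proof of that theorem by Breuillard, Kalantar, Kennedy and Ozawa \cite[Sections 2--3]{BKKO} and continues with \cite[Section 4]{K}, where one direction can be shortened by an argument of Caprace and Le Boudec or by Haagerup's work \cite{H}. This route uses the existence of $\fb$, the rigidity and equivariant injectivity of $C(\fb)$, the extremal disconnectedness of $\fb$, Frol\'{\i}k's theorem on fixed point sets, and Arveson's extension theorem applied to $C(\fb)\rtimes_r G$.

The proof given here needs none of these. We take an extreme point $\omega$ of a minimal invariant compact convex set of states on $\B(\ell^2(G))$. Its stabilizer $H$ is amenable, because $\omega$ restricts to a mean on $G$. Write $\lambda$ for the left regular representation and $\tau$ for the canonical trace. One lemma about extreme points, used twice, gives the following identities for $s\in G$:
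\begin{align*}
\omega(\lambda_s)\,(s\omega-\omega)&=0 &&\text{for every group } G,\\
\omega(\lambda_s)\,(\tau(\lambda_s)-1)&=0 &&\text{if $G$ is C*-simple.}
\end{align*}
If the convex set contains no extension of $\tau$, then the first identity makes $H$ residually normal and the second shows that $G$ is not C*-simple. Conversely, a non-zero proper ideal or an amenable residually normal subgroup immediately provides such a set. Apart from basic facts about states and amenability, we use only the Hahn--Banach, Krein--Milman and Markov--Kakutani theorems.

The other two main results of \cite{K} follow quickly. The first concerns the uniformly recurrent subgroups of Glasner and Weiss \cite{GW}.

\begin{thm}[Kennedy] \label{thm:urs}
A discrete group $G$ is C*-simple precisely when $\{\{e\}\}$ is its only amenable uniformly recurrent subgroup.
\end{thm}

The second was found independently by Haagerup \cite{H}. The condition in it is known as {\em Powers' averaging property}.

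\begin{thm}[Haagerup, Kennedy] \label{thm:powers}
A discrete group $G$ is C*-simple precisely when, for each $a\in\ca_\lambda(G)$, the scalar $\tau(a)1$ is a norm limit of averages $\frac1n\sum_{i=1}^n\lambda_{g_i}a\lambda_{g_i}^*$ with $g_i\in G$.
\end{thm}

\subsection*{Earlier work}
Several of our steps have ancestors in the boundary theory. Minimal affine actions go back to Furstenberg \cite{F} and Glasner \cite{G}. The identity $\omega\circ P=\omega$ in the proof of Proposition \ref{prop:support} stands in for Hamana's rigidity \cite{Ham}; compare Sinclair's construction of injective envelopes \cite{S}. Lemma \ref{lem:mult} is a form of Bauer's characterization of extreme points \cite[Proposition 1.4]{Ph}, combined with the usual multiplicative domain argument. The commutation argument in Proposition \ref{prop:support} is familiar for crossed products, as in \cite[Lemma 3.1]{H}. Proposition \ref{prop:simple} uses two known ideas: testing simplicity on the quasi-regular representation of a stabilizer, as in \cite[Proposition 3.4]{BKKO} and \cite{KS}, and choosing a concentrated extension of a trace, as in \cite[Lemma 3.2]{H}. Condition (3) of Theorem \ref{thm:equiv}, and the deductions made from it, are taken from \cite{K} and \cite{H}.

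What is new here is the observation that these arguments can be run on the orbit of one state on $\B(\ell^2(G))$. The boundary is then unnecessary, and the theorem of Kalantar and Kennedy is neither used nor reproved along the way.

\medskip

Section \ref{sec:prelim} collects the standard facts that we need. The two identities are proved in Section \ref{sec:poisson}, and Theorem \ref{thm:main} in Section \ref{sec:rn}. Sections \ref{sec:urs} and \ref{sec:powers} deduce Theorems \ref{thm:urs} and \ref{thm:powers}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sec:prelim}

\subsection{The reduced C*-algebra}
Throughout, $G$ is a discrete group and
\[
A=\ca_\lambda(G)=\overline{\operatorname{span}}\{\lambda_s : s\in G\}\ \subset\ B=\B(\ell^2(G)).
\]
The canonical trace $\tau(a)=\langle a\delta_e,\delta_e\rangle$ is a faithful tracial state on $A$. It is the only state on $A$ that vanishes at $\lambda_s$ for all $s\ne e$. State spaces, denoted $S(\,\cdot\,)$, carry the weak* topology. By the Hahn--Banach theorem, a state on a unital C*-subalgebra extends to a state on the ambient algebra, and a state on $\ell^\infty(X)$, for a set $X$, is a limit of convex combinations of point evaluations.

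\subsection{Quasi-regular representations} \label{sec:quasi}
For a subgroup $L<G$, the quasi-regular representation $\pi$ on $\ell^2(G/L)$ is given by $\pi_s\delta_{gL}=\delta_{sgL}$. We regard $\ell^\infty(G/L)$ as the algebra of diagonal operators, so that $\pi_sf\pi_s^*$ is the function $x\mapsto f(s^{-1}x)$.

If $L$ is amenable, then $\lambda_s\mapsto\pi_s$ extends to a unital *-representation of $A$, also denoted $\pi$. We recall the proof of this classical fact. Take a F{\o}lner net $(E_i)$ in $L$, and define isometries $V_i:\ell^2(G/L)\to\ell^2(G)$ by $V_i\delta_{rL}=|E_i|^{-1/2}\chi_{rE_i}$, where $r$ runs over fixed coset representatives. Then $V_i^*\lambda_sV_i\to\pi_s$ in the weak operator topology, so $\|\sum c_s\pi_s\|\le\|\sum c_s\lambda_s\|$ for all finite sums.

\subsection{Group actions}
Given a unitary representation $\pi$, we let $G$ act on operators by $g\cdot T=\pi_gT\pi_g^*$ and on functionals by $(g\phi)(T)=\phi(g^{-1}\cdot T)$. In particular, for a state $\phi$ on $A$ or $B$,
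\[
(g\phi)(\lambda_s)=\phi(\lambda_{g^{-1}sg}).
\]

An {\em affine $G$-space} is a non-empty compact convex set in a Hausdorff locally convex space, on which $G$ acts by affine homeomorphisms. It is {\em minimal} if it contains no smaller affine $G$-space. Every affine $G$-space contains a minimal one by Zorn's lemma, and has an extreme point by the Krein--Milman theorem. A {\em morphism} is a continuous affine equivariant map. The following is well known.

\begin{lem} \label{lem:minimal}
Let $K$ be a minimal affine $G$-space. Every morphism from an affine $G$-space to $K$ is surjective, and the only morphism from $K$ to itself is the identity.
\end{lem}

\begin{proof}
The range of a morphism is an affine $G$-space, so it equals $K$. A morphism $K\to K$ has a fixed point by the Markov--Kakutani theorem (take a cluster point of the Ces\`aro averages of an orbit). Its fixed points therefore form an affine $G$-space, which equals $K$.
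\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson maps and extreme points} \label{sec:poisson}

In this section we fix a minimal affine $G$-space $K\subset S(B)$ and an extreme point $\omega$ of $K$. Let
\[
H=\{g\in G : g\omega=\omega\}.
\]
The group $H$ is amenable. Indeed, if $R$ is a set of representatives for the cosets $Hg$, then $E\mapsto\omega(\chi_{ER})$ is a left invariant finitely additive probability measure on the subsets $E$ of $H$.

Let $L$ be either $\{e\}$ or $H$. The {\em Poisson map} $P:B\to\ell^\infty(G/L)$ is the equivariant unital positive map defined by
\[
P(b)(gL)=(g\omega)(b).
\]
If $m$ is evaluation at $gL$, then $m\circ P=g\omega\in K$. Since $K$ is closed and convex, $m\circ P\in K$ for every state $m$ on $\ell^\infty(G/L)$. In particular, $\sigma\mapsto\sigma\circ P$ is a morphism from the state space of $\B(\ell^2(G/L))$ to $K$.

\begin{lem} \label{lem:mult}
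Let $\sigma$ be a state on $\B(\ell^2(G/L))$ with $\sigma\circ P=\omega$. Then for all $b\in B$ and $T\in\B(\ell^2(G/L))$,
\[
\sigma(TP(b))=\sigma(T)\,\omega(b)=\sigma(P(b)T).
\]
\end{lem}

\begin{proof}
Let $f\in\ell^\infty(G/L)$ satisfy $1/3\le f\le 2/3$, and put $t=\sigma(f)$. The formulas $m_1(h)=\sigma(fh)/t$ and $m_2(h)=\sigma((1-f)h)/(1-t)$ define states on the commutative algebra $\ell^\infty(G/L)$, and
\[
\omega=t\,(m_1\circ P)+(1-t)\,(m_2\circ P).
\]
Since $\omega$ is extreme in $K$, we get $m_1\circ P=\omega$. For $d=P(b)-\omega(b)1$, this says that $\sigma(fd)=0$. The functions $f$ considered span $\ell^\infty(G/L)$, so $\sigma(dd^*)=\sigma(d^*d)=0$. The Cauchy--Schwarz inequality now gives $\sigma(Td)=\sigma(dT)=0$.
\end{proof}

We apply the lemma first on $G$, and then on $G/H$.

\begin{prop} \label{prop:support}
If $\omega(\lambda_s)\ne0$, then $s\in H$.
\end{prop}

\begin{proof}
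Take $L=\{e\}$, so that $P$ maps $B$ into itself. Then $\sigma\mapsto\sigma\circ P$ restricts to a morphism $K\to K$, and Lemma \ref{lem:minimal} gives $\omega\circ P=\omega$. Thus Lemma \ref{lem:mult} holds with $\sigma=\omega$. By equivariance,
\[
\lambda_sP(s^{-1}\cdot b)=P(b)\lambda_s,\qquad b\in B.
\]
Applying $\omega$ gives $\omega(\lambda_s)\,(s\omega)(b)=\omega(\lambda_s)\,\omega(b)$. If $\omega(\lambda_s)\ne0$, it follows that $s\omega=\omega$.
\end{proof}

\begin{prop} \label{prop:simple}
If $G$ is C*-simple, then $\omega|_A=\tau$.
\end{prop}

\begin{proof}
Take $L=H$. Since $H$ is amenable, the quasi-regular representation $\pi$ on $\ell^2(G/H)$ is a representation of $A$. It is injective because $A$ is simple. Extending the state $\tau\circ\pi^{-1}$ from $\pi(A)$, we see that there are states $\sigma$ on $\B(\ell^2(G/H))$ with $\sigma\circ\pi=\tau$. They form an affine $G$-space, since $\tau$ is invariant. By Lemma \ref{lem:minimal}, one of them satisfies $\sigma\circ P=\omega$.

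Fix $s\ne e$. By Proposition \ref{prop:support}, the value $P(\lambda_s)(gH)=\omega(\lambda_{g^{-1}sg})$ is zero unless $sgH=gH$. Hence
\[
P(\lambda_s)=\pi_sP(\lambda_s).
\]
Applying $\sigma$ and using Lemma \ref{lem:mult} gives $\omega(\lambda_s)=\tau(\lambda_s)\,\omega(\lambda_s)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Residually normal subgroups} \label{sec:rn}

In this section we prove Theorem \ref{thm:main}, by showing that both of its conditions are equivalent to a third.

\begin{thm} \label{thm:equiv}
For a discrete group $G$, the following conditions are equivalent.
\begin{enumerate}
\item The group $G$ is C*-simple.
\item No amenable subgroup of $G$ is residually normal.
\item Every affine $G$-space in $S(A)$ contains $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
(3) $\Rightarrow$ (1). Let $I$ be a proper closed two-sided ideal of $A$. The states that vanish on $I$, that is, the states of $A/I$, form an affine $G$-space. So $\tau$ vanishes on $I$. Since $\tau$ is faithful, $I=0$.

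(3) $\Rightarrow$ (2). Suppose that a finite set $F\subset G\setminus\{e\}$ meets every conjugate of an amenable subgroup $L$. By Section \ref{sec:quasi}, the vector $\delta_L\in\ell^2(G/L)$ defines a state $\phi$ on $A$ with $\phi(\lambda_s)=\chi_L(s)$. The element $a=\sum_{s\in F}\lambda_s$ satisfies $(g\phi)(a)=|F\cap gLg^{-1}|\ge1$ for all $g$, whereas $\tau(a)=0$. So the closed convex hull of $G\phi$ violates (3).

It remains to show that if (3) fails, then so do (1) and (2). Let $C\subset S(A)$ be an affine $G$-space with $\tau\notin C$. The states on $B$ whose restrictions lie in $C$ form an affine $G$-space. Choose a minimal affine $G$-space $K$ inside it, and let $\omega$ and $H$ be as in Section \ref{sec:poisson}. Since $\omega|_A\ne\tau$, Proposition \ref{prop:simple} shows that (1) fails.

Since $\tau\notin C$, the open sets $\{\phi\in C:\phi(\lambda_s)\ne0\}$ with $s\ne e$ cover $C$. Let $F\subset G\setminus\{e\}$ index a finite subcover. For each $g\in G$ the restriction of $g\omega$ lies in $C$, so there is $s\in F$ with $\omega(\lambda_{g^{-1}sg})\ne0$. By Proposition \ref{prop:support}, $s\in gHg^{-1}$. Hence the amenable subgroup $H$ is residually normal, and (2) fails.
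\end{proof}

\begin{rem}
The last paragraph also proves the result from \cite{BKKO} that every tracial state $\phi$ on $A$ is supported on the amenable radical. If $s\ne e$ and $\phi(\lambda_s)\ne0$, we may take $C=\{\phi\}$ and $F=\{s\}$. Then $s$ lies in the amenable normal subgroup $\bigcap_g gHg^{-1}$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniformly recurrent subgroups} \label{sec:urs}

The subgroups of $G$ form a compact subset of $\{0,1\}^G$, on which $G$ acts by conjugation. A {\em uniformly recurrent subgroup} is a minimal non-empty closed invariant subset of this space. It is {\em amenable} if all of its members are. The translation of Theorem \ref{thm:main} into this language is the same as in \cite[Section 5]{K}.

\begin{proof}[Proof of Theorem \ref{thm:urs}]
The sets $\{L : L\cap F=\emptyset\}$, for finite $F\subset G\setminus\{e\}$, form a neighborhood basis at $\{e\}$. So a subgroup is residually normal exactly when its orbit closure omits $\{e\}$. Also, a limit of amenable subgroups is amenable, since each of its finitely generated subgroups is contained in one of them.

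Consequently, the orbit closure of an amenable residually normal subgroup contains, by Zorn's lemma, an amenable uniformly recurrent subgroup other than $\{\{e\}\}$. Conversely, an amenable uniformly recurrent subgroup other than $\{\{e\}\}$ omits the fixed point $\{e\}$ by minimality, so its members are amenable and residually normal. Now apply Theorem \ref{thm:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Powers' averaging property} \label{sec:powers}

In this section we pass from condition (3) of Theorem \ref{thm:equiv} to averaging in norm, using the separation argument of \cite{H} and \cite{K}.

\begin{proof}[Proof of Theorem \ref{thm:powers}]
($\Leftarrow$) If $a$ lies in a proper closed two-sided ideal $I$, then so does $\tau(a)1$, and hence $\tau(a)=0$. Since $\tau$ is faithful, $I=0$.

($\Rightarrow$) Convex combinations can be approximated by rational ones, so it suffices to show that $\tau(a)1$ lies in the norm closed convex hull of $G\cdot a$. If it does not, then there are $\phi\in A^*$ and $\epsilon>0$ such that
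\[
\operatorname{Re}\,(g\phi)(a-\tau(a)1)\ge\epsilon,\qquad g\in G.
\]
Write $\phi=\sum_{j=1}^4c_j\phi_j$ with scalars $c_j$ and states $\phi_j$. Let $K$ be a minimal affine $G$-space in the closed convex hull of the orbit of $(\phi_1,\dots,\phi_4)$, for the diagonal action on $S(A)^4$. Every $(\psi_1,\dots,\psi_4)\in K$ satisfies
\[
\operatorname{Re}\sum_{j=1}^4c_j\psi_j(a-\tau(a)1)\ge\epsilon.
\]
By Theorem \ref{thm:equiv}, each coordinate projection of $K$ contains $\tau$. The points of $K$ with $\psi_j=\tau$ therefore form an affine $G$-space, which must be all of $K$. Thus $K=\{(\tau,\tau,\tau,\tau)\}$, contradicting the last inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
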